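\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\eps}{\varepsilon}

\title{Right tails of the Galton--Watson martingale limit\\ for offspring laws of unbounded support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit $W$ of a normalized supercritical Galton--Watson process is a random sum of copies of itself. Exact asymptotics for its right tail are known for bounded offspring numbers, for offspring tails close to power laws, and for Weibull-type tails with shape parameter below $1/2$. We obtain exact asymptotics for three classes of smooth offspring tails, which together contain the lognormal law, the Weibull laws of every shape in $(0,2)$, the negative binomial laws and the Poisson law. In particular, we settle the Weibull case with shape in $[1/2,1)$, where the correction to the offspring tail had only been bounded from below. In the heavy-tailed class the result is uniform over the generations. The proofs rest on the fact that the terms of the random sum have a lighter tail than their number.

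\medskip\noindent
\emph{Keywords:} Branching process; Cram\'er series; Large deviations; Martingale limit; Random sum; Saddlepoint approximation.
\end{abstract}

\section{Introduction}

In a supercritical Galton--Watson process $(Z_n)$ with $Z_0=1$, every individual has a random number of children, distributed as a variable $\xi$ with mean $m\in(1,\infty)$ and tail $\Fbar(x)=\Pr[\xi>x]$. The martingale $W_n=Z_n/m^n$ converges almost surely to a limit $W$. Splitting the population at the first generation gives
\begin{equation}\label{E:fixed}
 mW\overset{d}{=}\sum_{i=1}^{\xi}W^{(i)},
\end{equation}
where the $W^{(i)}$ are independent copies of $W$, independent of $\xi$.

The problem of finding the asymptotics of $\Pr[W>x]$ goes back to \citet{Harris}. For bounded $\xi$, logarithmic asymptotics are due to \citet{BB} and exact ones to \citet[Remark~3]{FW}; see \citet{FJ} for non-asymptotic bounds. Regularly varying offspring tails were treated by \citet{BD} and \citet{DeMeyer}. The most general results for heavy tails are those of \citet{WDK}. Besides tails of intermediate regular variation, they consider tails of Weibull type. If $\Fbar(x)\sim\exp(-x^\beta)$ with $\beta<1/2$, they prove that
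\begin{equation}\label{E:first}
 \Pr[W>x]\sim\Fbar(mx),\qquad x\to\infty.
\end{equation}
For $1/2\le\beta<1$ they place $\Pr[W>x]$ asymptotically between $\Fbar((m+\eps)x)$ and $\Fbar((m-\eps)x)$. For $\beta>1/2$ they disprove \eqref{E:first} by the bound
\begin{equation}\label{E:WDK}
 \Pr[W>x]\ge\exp\Bigl(-(mx)^\beta+\frac{\beta^2\sigma^2}{2}(mx)^{2\beta-1}\{1+o(1)\}\Bigr),
\end{equation}
where $\sigma^2=\mathrm{Var}[W]$. The exact asymptotics for $\beta\ge1/2$ were left open. For light-tailed unbounded $\xi$ there are results for rational generating functions \citep{Kutsenko}, but we know of no general exact result, and of none for the Poisson law.

In this paper we determine the tail of $W$ in these cases. Our starting point is the idea of \citet{RS}. When the number of terms in a random sum has a heavier tail than the terms, one cuts the sum according to that number and shows that, outside a narrow window, the deviation required of the terms costs more than is gained in the tail of their number. Those authors locate the window by the law of large numbers, which works for Weibull shapes below $1/2$. The idea applies to \eqref{E:fixed} because the factor $m$ makes the terms lighter than $\xi$. We show that this margin is wide enough to tilt the terms exponentially, and we centre the window by the law of large numbers for the \emph{tilted} terms. This removes the barrier at $1/2$, and it also works when $\xi$ is light-tailed.

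There are three main results. Theorem~\ref{T:H} covers heavy tails, from lognormal to nearly exponential, uniformly over the generations. It shows that \eqref{E:WDK} is sharp, supplies all further terms, and gives a necessary and sufficient condition for \eqref{E:first} within its class. Theorem~\ref{T:E} covers tails of exponential type. Theorem~\ref{T:S} covers superexponential tails, including the Poisson law and Weibull shapes in $(1,2)$. Corrections of the kind found in Theorem~\ref{T:H} appear in \citet{FK}, for processes sampled at a heavy-tailed time, and in \citet{DS}, for first-passage times.

Section~\ref{S:prelim} collects the tail conditions and four large-deviation lemmas. The theorems are stated and proved in Sections~\ref{S:heavy} and~\ref{S:light}. Section~\ref{S:disc} discusses their meaning and their limits, and Section~\ref{S:appl} works them out for standard offspring laws.

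Throughout, $y=mx$ and $W_\infty=W$. We write $f\sim g$ if $f/g\to1$, and $u\wedge v=\min(u,v)$. The letters $c$ and $C$ denote positive constants that may change from line to line; they never depend on $x$ or on the generation $n$. To \emph{tilt} a variable $X$ by $\theta$ is to give its law a density proportional to $e^{\theta X}$.

\section{Preliminaries}\label{S:prelim}

\subsection{Tail conditions}

We assume that $\Fbar(k)\sim e^{-R(k)}$ as $k\to\infty$ through the integers, where $R$ is twice continuously differentiable near infinity. The hazard rate $q=R'$ satisfies one of the following conditions as $x\to\infty$.
\begin{description}
\item[(H)] $xq(x)\to\infty$, \ $xq(x)\le R(x)=o(x)$, \ and $xq'(x)=O(q(x))$.
\item[(E)] $q(x)\to\gamma\in(0,\infty)$ and $xq'(x)\to0$.
\item[(S)] $q(x)\to\infty$, and $q'$ is positive and regularly varying of index $\beta-2$ for some $\beta\in[1,2)$.
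\end{description}
We may change $R$ on a bounded interval, so we take it to be continuous on $[0,\infty)$. Then $\Fbar(k)\le Ce^{-R(k)}$ for all integers $k\ge0$. Under (S) we take $R$ to be convex. Under (H) we take it to be linear through the origin on an initial interval, so that $R(x)$ is increasing and $R(x)/x$ is nonincreasing on $(0,\infty)$. Condition (H) also gives $\Fbar(x)\sim e^{-R(x)}$ for real $x$, and
\begin{equation}\label{E:H}
 \frac{R(x)}{\log x}\to\infty,\qquad R(ax)-R(x)\to\infty,\qquad R(ax)\le aR(x)\qquad(a>1).
\end{equation}

\paragraph{Example.}
Condition (H) holds for discretized lognormal laws, for $R(x)=x^\beta$ with $0<\beta<1$, and for $R(x)=x/(\log x)^a$ with $a>0$. Condition (E) holds for negative binomial laws, and for $R(x)=\gamma x\pm x^a$ with $0<a<1$. Condition (S) holds for $R(x)=x^\beta$ with $1<\beta<2$. It holds with $\beta=1$ for the Poisson law, where $R(x)=m-(x+1)\log m+\log\Gamma(x+2)$.

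\subsection{Random sums}

Under each condition $\xi$ is nondegenerate and has all moments. Hence $\E[W]=1$, $\sigma^2=\mathrm{Var}[\xi]/(m^2-m)>0$, and the law of $W$ is absolutely continuous on $(0,\infty)$ \citep[Chapter~I]{AN}. Moreover, $mW_{n+1}$ is a sum of $\xi$ independent copies of $W_n$, and $m^kW$ is a sum of $Z_k$ independent copies of $W$.

Let $X,X_1,X_2,\ldots$ be iid, nonnegative, of positive mean and independent of $\xi$. Put $S_k=X_1+\dots+X_k$ and $N=N(y)=\max\{k\ge0:S_k\le y\}$. As in \citet[Section~5]{RS},
\begin{equation}\label{E:renewal}
 \Pr[S_\xi>y]=\Pr[\xi>N]=\E[\Fbar(N)].
\end{equation}
Write $K(\theta)=\log\E[e^{\theta X}]$, and let $L$ be the inverse function of $K$. The window will be centred at the point $z$ given by
\begin{equation}\label{E:saddle}
 K(\theta)=q(z),\qquad zK'(\theta)=y,
\end{equation}
that is, by $z=yL'(q(z))$. For $s>0$, let $Q_s$ be the probability measure with density $e^{-sN}/\E[e^{-sN}]$, and let $\E_s$ be its expectation.

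\subsection{Large deviations}

The first two lemmas show that under (H) the terms in \eqref{E:fixed} can be tilted once they are truncated.

\begin{lem}\label{L:mom}
Assume \emph{(H)}. Let $Y\ge0$ satisfy $\Pr[Y>w]\le C_0e^{-R(bw)}$ for all $w\ge0$ and some $b>0$. For $0<\delta<1$ and an integer $j\ge0$, the quantity $\E[(Y\wedge h)^je^{\theta(Y\wedge h)}]$ is bounded uniformly in $h\ge1$ and $0\le\theta\le(1-\delta)R(bh)/h$. The bound depends on $Y$ only through $C_0$ and $b$.
\end{lem}

\begin{proof}
Since $R(x)/x$ is nonincreasing, $\theta\le R(b)$ and $\theta w\le(1-\delta)R(bw)$ for $w\le h$. Integration by parts bounds the expectation by
$1+C\int_0^\infty(1+w)^je^{-\delta R(bw)}dw$, which is finite by \eqref{E:H}.
\end{proof}

For tails of Weibull type, the next bound is contained in \citet[Theorem~3]{WDK}.

\begin{lem}\label{L:apriori}
Assume \emph{(H)} and let $0<b<m$. Then $\Pr[W_n>x]\le Ce^{-R(bx)}$ for all $x\ge0$ and $0\le n\le\infty$.
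\end{lem}

\begin{proof}
It suffices to consider large $x$ and, by Fatou's lemma, finite $n$. Put $h=bx$. Let $(Z_k')$ be the process in which each individual of generation $k$ keeps at most $\lfloor m^kh\rfloor$ of its children. For large $h$ we have $R(m^kh)\ge R(h)+2k\log m$ for all $k$. So the two processes differ with probability at most
\[
 \sum_{k\ge0}m^k\Fbar(m^kh)\le Ce^{-R(h)}.
\]

Choose $\delta>0$ with $(1+\delta)b\le(1-\delta)m$. By Lemma~\ref{L:mom} for $Y=\xi$, and since $R(m^kh)\ge R(h)$, there is a constant $C_1$ such that
\begin{equation}\label{E:quad}
 \log\E[e^{\theta(\xi\wedge m^kh)}]\le m\theta+C_1\theta^2,\qquad 0\le\theta\le(1-\delta)m^{-k}R(h)/h.
\end{equation}
Let $\lambda=R(h)/x$, which tends to zero. Define $\lambda_n=\lambda$ and $\lambda_k=\lambda_{k+1}(1+C_1\lambda_{k+1}m^{-k})$ for $k<n$. As $\sum m^{-k}<\infty$, backward induction gives $\lambda_k\le(1+\delta)\lambda$ for all $k\le n$ once $x$ is large, whatever the value of $n$. Hence \eqref{E:quad} applies to $\theta=\lambda_{k+1}m^{-k-1}$, and
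\[
 \E[\exp(\lambda_{k+1}m^{-k-1}Z'_{k+1})]\le\E[\exp(\lambda_km^{-k}Z'_k)].
\]
Thus $\E[\exp(\lambda Z_n'/m^n)]\le e^{\lambda_0}\le C$, and $\Pr[Z_n'/m^n>x]\le Ce^{-\lambda x}=Ce^{-R(bx)}$.
\end{proof}

The third lemma evaluates the contribution of the window to \eqref{E:renewal}.

\begin{lem}\label{L:window}
Let the law of $N$ and positive numbers $z,\Delta,t_0,r,\eta$ depend on $y$, with $z\to\infty$, $t_0\Delta\to\infty$ and $\eta\to0$. Put $s=q(z)$. Suppose that, for a constant $A>0$,
\begin{description}
\item[(i)] $\Delta\le r\le\min\{z/2,\ t_0\Delta^2/(2A)\}$;
\item[(ii)] $|q'(u)|\le A/\Delta^2$ for $|u-z|\le r$;
\item[(iii)] $\E_s[e^{t(N-z)}]\le C\exp(\eta t^2\Delta^2)$ for $|t|\le t_0$.
\end{description}
Then $\E[\Fbar(N);\,|N-z|\le r]\sim e^{-R(z)+sz}\,\E[e^{-sN}]$ as $y\to\infty$.
\end{lem}

\begin{proof}
Put $V=(N-z)/\Delta$. By (iii), for $0\le t\le t_0$,
\[
 Q_s[|V|\ge v]\le2C\exp(-t\Delta v+\eta t^2\Delta^2).
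\]
Taking $t=M/\Delta$ with $M$ arbitrarily large shows that $V\to0$ in $Q_s$-probability. For $v\le r/\Delta$ we may take $t=2Av/\Delta$, which gives $Q_s[|V|\ge v]\le2Ce^{-Av^2}$ for large $y$. So the variables $e^{AV^2/2}$, restricted to $\{|N-z|\le r\}$, are uniformly integrable. On that event, by (ii),
\[
 \Fbar(N)=\{1+o(1)\}\exp\{-R(z)-s(N-z)+\vartheta AV^2/2\},\qquad|\vartheta|\le1.
\]
The claim follows on integrating.
\end{proof}

The last lemma is a renewal theorem that is uniform in the tilt, even when the tilt tends to infinity. Its proof uses a contour shift as in \citet{Stone}. Put
\[
 \omega(\theta)=\frac{e^{K(\theta)}-1}{\theta K'(\theta)}.
\]

\begin{lem}\label{L:fourier}
Let $X=W$. Let $J$ be a closed interval, possibly unbounded. Suppose that, for some $d_0>0$, the set $J'$ of points within distance $d_0$ of $J$ has a positive minimum $a$, and that $K$ is finite and $K''/K'^2$ is bounded on $J'$. Then, for $\theta\in J$ and $y\ge\max(2,\theta)$,
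\[
 \biggl|\frac{\E[e^{-K(\theta)N(y)}]}{\omega(\theta)e^{-\theta y}}-1\biggr|\le C\Bigl(\frac\theta y+By\,e^{-cy/B}\Bigr),\qquad B=\theta K'(\theta)^2.
\]
\end{lem}

\begin{proof}
Write $\varphi(\zeta)=\E[e^{\zeta W}]$, and note that $K'\ge1$.

\emph{A bound for the characteristic function.} We show that, for $\theta\in J'$ and real $u$,
\begin{equation}\label{E:cramer}
 1-\frac{|\varphi(\theta+iu)|}{\varphi(\theta)}\ge c\min\Bigl\{1,\frac{K'(\theta)u^2}{\theta}\Bigr\}.
\end{equation}
Let $k\ge0$ be the least integer with $\theta_0=\theta m^{-k}\le a$, so that $c\theta\le m^k\le C\theta$. Let $\widetilde\Pr$ be the law of the process under the density $e^{\theta W}/\varphi(\theta)$. Under $\widetilde\Pr$, given $Z_k$, the variable $m^kW$ is a sum of $Z_k$ independent copies of $W$ tilted by $\theta_0$. Let $\chi$ be their characteristic function. Their law dominates $1/\varphi(a)$ times the law of $W$, which has an absolutely continuous part. Therefore
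\[
 1-|\chi(v)|\ge\{1-|\varphi(iv)|\}/\varphi(a)\ge c\min(1,v^2).
\]
Since $\widetilde\E[W\mid Z_k]=Z_km^{-k}K'(\theta_0)$, we have $\widetilde\E[Z_k]\ge c\theta K'(\theta)$. By Jensen's inequality we also have
\[
 \frac{\widetilde\E[Z_k^2]}{\widetilde\E[Z_k]^2}\le\frac{\widetilde\E[W^2]}{\widetilde\E[W]^2}=1+\frac{K''(\theta)}{K'(\theta)^2}\le C.
\]
The Paley--Zygmund inequality gives $\widetilde\Pr[Z_k\ge c\theta K'(\theta)]\ge c$. The left-hand side of \eqref{E:cramer} is at least $1-\widetilde\E[|\chi(um^{-k})|^{Z_k}]$, hence at least
\[
 c\bigl[1-\exp\{-c\theta K'(\theta)\min(1,u^2/\theta^2)\}\bigr].
\]
As $\theta K'(\theta)\ge a$, this proves \eqref{E:cramer}.

\emph{A zero-free strip.} Fix $\theta\in J$ and put $s=K(\theta)$, $\mu=K'(\theta)$. The function $1/K'$ has a bounded derivative on $J'$. So if $c_1$ is small and $|\theta'-\theta|\le2c_1/\mu$, then $\mu/2\le K'(\theta')\le2\mu$ and $\varphi''(\theta')\le Ce^s\mu^2$. After decreasing $c_1$, Taylor's formula gives
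\[
 |1-e^{-s}\varphi(\zeta)|\ge\mu|\zeta-\theta|/2,\qquad|\zeta-\theta|\le2c_1/\mu.
\]
Let $\delta=c_2/B$, where $c_2\le ac_1$ is small; then $\delta\le c_1/\mu$. For $|\theta'-\theta|\le\delta$ and $|u|\ge c_1/\mu$, eq.~\eqref{E:cramer} gives
\[
 |e^{-s}\varphi(\theta'+iu)|\le e^{2\mu\delta}\Bigl(1-\frac{c}{\theta\mu}\Bigr)\le1-\frac{c}{2\theta\mu}.
\]
Hence the only zero of $1-e^{-s}\varphi(\zeta)$ in the strip $|\mathrm{Re}\,\zeta-\theta|\le\delta$ is the simple zero at $\theta$. On the line $\mathrm{Re}\,\zeta=\theta+\delta$ the modulus of this function is at least $c/(\theta\mu)$.

\emph{Inversion.} Let $H(v)=\E[e^{-sN(v)}]$ for $v\ge0$, and $H(v)=0$ for $v<0$. Since $N(v)=k$ on $[S_k,S_{k+1})$,
\[
 \int e^{\zeta v}H(v)\,dv=\frac{\varphi(\zeta)-1}{\zeta\{1-e^{-s}\varphi(\zeta)\}},\qquad0<\mathrm{Re}\,\zeta<\theta.
\]
Let $\eta=1/y$, and let $\overline H(v)$ be the average of $H$ over $[v,v+\eta]$. The transform of $\overline H$ has the additional factor $(1-e^{-\zeta\eta})/(\zeta\eta)$, so it is $O(|\zeta|^{-2})$ as $|\zeta|\to\infty$ in the strip. Invert it along $\mathrm{Re}\,\zeta=\theta-\delta$ and move the line to $\mathrm{Re}\,\zeta=\theta+\delta$, where $|\varphi(\zeta)-1|\le Ce^s$. This yields, for $v\ge0$,
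\[
 \overline H(v)=\omega(\theta)e^{-\theta v}\,\frac{1-e^{-\theta\eta}}{\theta\eta}+O\bigl(\mu\eta^{-1}e^{s-(\theta+\delta)v}\bigr).
\]
Finally, $\omega(\theta)\ge ce^s/(\theta\mu)$, and $\overline H(y)\le H(y)\le\overline H(y-\eta)$ because $H$ is nonincreasing on $[0,\infty)$. The lemma follows.
\end{proof}

\section{Main results: Heavy tails}\label{S:heavy}

Under (H), the limit $W$ has no exponential moments, so we truncate the terms. The theorem describes $W_{n+1}$ in terms of $W_n$; the case $n=\infty$ describes $W$.

\begin{thm}\label{T:H}
Assume \emph{(H)}. For $0\le n\le\infty$, let
\[
 K(\theta)=\log\E\bigl[\exp\{\theta(W_n\wedge x\sqrt m)\}\bigr].
\]
For large $x$, the equations \eqref{E:saddle} have exactly one solution $(z,\theta)$ with $m^{-1/4}y\le z\le2y$. Uniformly in $n$, we have $z\sim y$ and
\[
 \Pr[W_{n+1}>x]\sim\exp\{-R(z)+zq(z)-\theta y\},\qquad x\to\infty.
\]
\end{thm}

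\begin{proof}
All estimates below are uniform in $n$. Put $X=W_n\wedge(y/\sqrt m)$, $a=m^{1/4}$ and $\ell=R(y)/y$, so that $\ell\to0$. By Lemma~\ref{L:apriori} with $b=m^{3/4}$,
\begin{equation}\label{E:err1}
 \bigl|\Pr[W_{n+1}>x]-\Pr[S_\xi>y]\bigr|\le m\Pr[W_n>y/\sqrt m]\le Ce^{-R(ay)}.
\end{equation}

\emph{The transform of $N$.} Apply Lemmas~\ref{L:mom} and~\ref{L:apriori} with $b=\sqrt m$ and $h=y/\sqrt m$. They show that every moment of $X$ tilted by $\theta$ is bounded for $0\le\theta\le m^{1/3}\ell$, and that $\E[X]=1+O(y^{-2})$. On this interval, therefore, $K'=1+o(1)$ and $K''$ is bounded. It follows that, on $[0,a\ell]$,
\[
 L'=1+o(1),\qquad|L''|\le C.
\]
Let $0<s\le a\ell$, and let $\widetilde\E$ refer to the terms tilted by $L(s)$. Changing the measure up to the stopping time $N+1$ gives
\[
 \E[e^{-sN}]=e^{s-yL(s)}\,\widetilde\E\bigl[e^{-L(s)(S_{N+1}-y)}\bigr].
\]
By the inequality of \citet{Lorden}, $\widetilde\E[S_{N+1}-y]\le\widetilde\E[X^2]/\widetilde\E[X]\le C$. Hence
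\begin{equation}\label{E:transH}
 \E[e^{-sN}]=\{1+o(1)\}e^{-yL(s)}\qquad\text{uniformly in }0\le s\le a\ell.
\end{equation}

\emph{The window.} For $y/a\le u\le2y$ we have $q(u)\le R(u)/u\le a\ell$. On this interval the map $u\mapsto yL'(q(u))$ takes values $y\{1+o(1)\}$ and has derivative $O(q(u))=o(1)$. It therefore has exactly one fixed point $z$, and $z\sim y$.

Put $s=q(z)\le\{1+o(1)\}\ell$ and $\theta=L(s)$. Let $t_0=\delta s$, where $0<\delta<\min(1,a-1)$. By \eqref{E:transH} and $z=yL'(s)$, for $|t|\le t_0$,
\begin{equation}\label{E:mgf}
 \E_s[e^{t(N-z)}]\le C\exp\bigl(-y\{L(s-t)-L(s)+tL'(s)\}\bigr)\le Ce^{Czt^2}.
\end{equation}
Let $\Delta^2=z/s$. Then $t_0\Delta=\delta\sqrt{zq(z)}\to\infty$, and condition (iii) of Lemma~\ref{L:window} holds with $\eta=Cs$. Since $uq'(u)=O(q(u))$, there is a constant $A$ with $|q'(u)|\le A/\Delta^2$ for $|u-z|\le z/2$. The lemma applies with $r=\eps z$, where $\eps=\min\{1/2,\delta/(2A)\}$, and gives
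\begin{equation}\label{E:mainH}
 \E[\Fbar(N);\,|N-z|\le\eps z]\sim\exp\{-R(z)+sz-\theta y\}.
\end{equation}

\emph{Outside the window.} For large $y$,
\begin{equation}\label{E:err2}
 \E[\Fbar(N);\,N>(1+\eps)z]\le Ce^{-R((1+\eps/2)y)}.
\end{equation}
If $N<(1-\eps)z$, then $N\le(1-\eps/2)y$, and so $R(N)\ge\ell N$. Thus
\[
 \Fbar(N)\le Ce^{-\ell N}\le Ce^{-a\ell N}e^{(a-1)(1-\eps/2)R(y)}.
\]
Since $yL(a\ell)\sim aR(y)$, eq.~\eqref{E:transH} yields
\begin{equation}\label{E:err3}
 \E[\Fbar(N);\,N<(1-\eps)z]\le C\exp\bigl(-\{1+(a-1)\eps/2+o(1)\}R(y)\bigr).
\end{equation}

By the last relation in \eqref{E:H}, there is $\eps_1>0$ such that the bounds \eqref{E:err1}, \eqref{E:err2} and \eqref{E:err3} are all $O(e^{-R((1+2\eps_1)y)})$. On the other hand, Chebyshev's inequality gives
\[
 \Pr[S_\xi>y]\ge\{1+o(1)\}\Fbar((1+\eps_1)y).
\]
By \eqref{E:H} again, the three bounds are $o(\Pr[S_\xi>y])$. The theorem now follows from \eqref{E:renewal} and \eqref{E:mainH}.
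\end{proof}

\begin{cor}\label{C:H}
Under \emph{(H)},
\[
 \Pr[W>x]\sim\Fbar(y)\exp\Bigl(\frac{\sigma^2}{2}\,y\,q(y)^2\{1+o(1)\}\Bigr),\qquad x\to\infty.
\]
In particular, \eqref{E:first} holds if and only if $xq(x)^2\to0$.
\end{cor}

\begin{proof}
Take $n=\infty$ and $s=q(z)\sim q(y)$. We have $K'(0)=1+O(y^{-2})$ and $K''(0)\to\sigma^2$, and $K'''$ is bounded on $[0,\theta]$. Hence
\[
 y\{s-L(s)\}=\tfrac12\sigma^2ys^2\{1+o(1)\}+o(1),\qquad y-z=y\{1-L'(s)\}=O(ys).
\]
Also $R(y)-R(z)-s(y-z)=O(sy^{-1}(y-z)^2)=O(ys^3)$. The sum of this quantity and $y\{s-L(s)\}$ is $R(y)$ plus the exponent in Theorem~\ref{T:H}.
\end{proof}

\section{Main results: Light tails}\label{S:light}

Under (E) or (S) no truncation is needed. We take $X=W$, so that $K(\theta)=\log\E[e^{\theta W}]$ and $\Pr[W>x]=\E[\Fbar(N)]$. With $\Lambda(u)=\log\E[e^{u\xi}]$, eq.~\eqref{E:fixed} becomes
\begin{equation}\label{E:poincare}
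 K(m\theta)=\Lambda(K(\theta)),\qquad\theta\ge0.
\end{equation}
For small $u$ we have $\Lambda(u)\le mu+Cu^2$. The recursion in the proof of Lemma~\ref{L:apriori}, run without truncation, then shows that $K$ is finite near the origin. Under (S), $\Lambda$ is finite everywhere, and by \eqref{E:poincare} so is $K$.

Under (E), $K(\theta)<\gamma$ implies $K(m\theta)<\infty$. If $K$ stayed below $\gamma$ on the interior of its domain, that domain would contain $[0,\infty)$, which is incompatible with $K(\theta)\ge\theta$. So there is a unique $\theta_\gamma>0$ with $K(\theta_\gamma)=\gamma$, and $K$ is finite near $\theta_\gamma$. Put $\mu_\gamma=K'(\theta_\gamma)$.

\begin{thm}\label{T:E}
Assume \emph{(E)}. There is $z_0$ such that, for large $x$, the equations \eqref{E:saddle} have exactly one solution $(z,\theta)$ with $z\ge z_0$, and
\[
 \Pr[W>x]\sim\frac{e^\gamma-1}{\theta_\gamma\mu_\gamma}\exp\{-R(z)+zq(z)-\theta y\},\qquad x\to\infty.
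\]
If $R_0(x)=R(x)-\gamma x$ satisfies $xR_0'(x)^2\to0$, then the exponent may be replaced by $-\theta_\gamma y-R_0(y/\mu_\gamma)$.
\end{thm}

\begin{proof}
The derivative of $z\mapsto z/L'(q(z))$ tends to $\mu_\gamma$, because $zq'(z)\to0$. This gives existence and uniqueness, with $z\sim y/\mu_\gamma$ and $\theta\to\theta_\gamma$. By Lemma~\ref{L:fourier},
\[
 \E[e^{-sN}]\sim\omega(L(s))e^{-yL(s)}
\]
uniformly for $s$ in a neighbourhood of $\gamma$. Now let $s=q(z)$. Then \eqref{E:mgf} holds for $|t|\le t_0$, where $t_0$ is a small constant. Put
\[
 \eps_z=z^{-1/2}+\sup_{u\ge z/2}|uq'(u)|,\qquad\Delta^2=z/\eps_z.
\]
Lemma~\ref{L:window} applies with $A=2$, $r=z/2$ and $\eta=C\eps_z$. So the event $\{|N-z|\le z/2\}$ contributes the asserted expression.

Since $q\to\gamma$, we have $R(k)-R(z)-s(k-z)=o(|k-z|)$ uniformly in $k\ge0$ with $|k-z|>z/2$. For such $k$, fixed $t\in(0,t_0]$ and large $y$, therefore,
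\[
 \Fbar(k)\le Ce^{-R(z)-s(k-z)}\,e^{t|k-z|-tz/4}.
\]
By \eqref{E:mgf}, the relative contribution of these $k$ is at most $C\exp(Czt^2-tz/4)$. This tends to zero if $t$ is small.

For the last assertion, put $\eps=R_0'(z)=o(y^{-1/2})$. Then $\theta=\theta_\gamma+\eps/\mu_\gamma+O(\eps^2)$ and $z=y/\mu_\gamma+O(y|\eps|)$. The exponent equals $-R_0(z)+z\eps-\theta y$, which is $-\theta_\gamma y-R_0(y/\mu_\gamma)+o(1)$.
\end{proof}

Under (S) the tilt tends to infinity, and the answer takes the form of a saddlepoint approximation for $W$ itself.

\begin{thm}\label{T:S}
Assume \emph{(S)}, and let $\tau$ be the solution of $K'(\tau)=x$. Then
\[
 \Pr[W>x]\sim\frac{e^{K(\tau)-\tau x}}{\tau\sqrt{2\pi K''(\tau)}},\qquad x\to\infty.
\]
\end{thm}

\begin{proof}
\emph{The growth of $\Lambda$.} For large $s$ define $z$ by $q(z)=s$, and put $d=q'(z)^{-1/2}$. Then $d\to\infty$ and $d=o(z)$ as $s\to\infty$. The convex function
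\[
 D(k)=R(k)-R(z)-s(k-z)
\]
satisfies $D(z+vd)\to v^2/2$ locally uniformly in $v$. By convexity, $D(z+vd)\ge|v|/3$ for $|v|\ge1$ and large $s$. Since $q\to\infty$, we have $\Pr[\xi=k+1]\sim e^{-R(k)}$. Dominated convergence for the Riemann sums in $v$ now gives
\begin{equation}\label{E:laplace}
 e^{\Lambda(s)}\sim\sqrt{2\pi}\,d\,e^{s+sz-R(z)},\qquad\Lambda'(s)=z+o(d),\qquad\Lambda''(s)\sim d^2.
\end{equation}
By Karamata's theorem \citep[Sections~1.5--1.6]{BGT},
\begin{equation}\label{E:karamata}
 zq(z)-R(z)\sim z^2q'(z)/\beta,\qquad zq'(z)/q(z)\to\beta-1.
\end{equation}
Therefore $\Lambda(s)\sim z^2q'(z)/\beta$, and
\[
 \frac{\Lambda(s)\Lambda''(s)}{\Lambda'(s)^2}\to\frac1\beta,\qquad\frac{\Lambda(s)}{s\Lambda'(s)}\to1-\frac1\beta.
\]

\emph{The growth of $K$.} Let $g=KK''/K'^2$. Differentiating \eqref{E:poincare} twice gives, with $s=K(\theta)$,
\[
 g(m\theta)=\frac{\Lambda(s)\Lambda''(s)}{\Lambda'(s)^2}+\frac{\Lambda(s)}{s\Lambda'(s)}\,g(\theta).
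\]
The function $g$ is locally bounded on $(0,\infty)$, and the coefficient of $g(\theta)$ has a limit below one. So $g$ is bounded near infinity, and taking upper and lower limits shows that $g(\theta)\to1$. Equivalently,
\begin{equation}\label{E:L}
 sL''(s)/L'(s)\to-1,\qquad s\to\infty.
\end{equation}
Hence $L'$ is regularly varying of index $-1$ and $L$ is slowly varying. In particular,
\begin{equation}\label{E:growth}
 K'(\theta)=K(\theta)^{1+o(1)},\qquad\theta=K(\theta)^{o(1)},\qquad\theta\to\infty.
\end{equation}

\emph{The law of $N$ under $Q_s$.} Put $\theta=\tau/m$ and $s=K(\theta)$, and let $z$ and $d$ correspond to $s$ as above. By \eqref{E:poincare}, \eqref{E:laplace} and \eqref{E:karamata},
\begin{align}
 yL'(s)&=\Lambda'(s)=z+o(d),\label{E:centre}\\
 m^2K''(\tau)&=K'(\theta)^2\{\Lambda''(s)+\Lambda'(s)g(\theta)/s\}\sim\beta d^2K'(\theta)^2.\label{E:var}
\end{align}
Lemma~\ref{L:fourier} applies with $J=[1,\infty)$, since $K''/K'^2=g/K$ is bounded on $[1/2,\infty)$. We use it at the points $L(s')$ with $|s'-s|\le1$. Here $s=z^{\beta-1+o(1)}$ and $y\sim zK'(\theta)$. By \eqref{E:growth}, the product $By$ is bounded by a power of $z$, $L(s')/y\to0$, and
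\[
 y/B=z^{2-\beta+o(1)}.
\]
As $\beta<2$, the error in the lemma tends to zero. Thus
\begin{equation}\label{E:transS}
 \E[e^{-s'N}]\sim\frac{e^{s'}L'(s')}{L(s')}\,e^{-yL(s')}\qquad\text{uniformly in }|s'-s|\le1.
\end{equation}
Fix a real $v$ and let $t=v/d$, which tends to zero. By \eqref{E:transS} and \eqref{E:L},
\[
 \E_s[e^{t(N-z)}]\sim\exp\Bigl(t\{yL'(s)-z\}+\frac{t^2}{2}\,\frac{yL'(s)}{s}\{1+o(1)\}\Bigr).
\]
By \eqref{E:centre} and \eqref{E:karamata}, this tends to $e^{(\beta-1)v^2/2}$. So under $Q_s$ the variable $(N-z)/d$ converges in law to a centred normal variable $V$ with variance $\beta-1$.

\emph{The tail of $W$.} By \eqref{E:renewal},
\[
 \Pr[W>x]=e^{-R(z)+sz}\,\E[e^{-sN}]\;\E_s\bigl[\Fbar(N)e^{R(N)}e^{-D(N)}\bigr].
\]
The last integrand is bounded, because $D\ge0$. Its expectation therefore tends to $\E[e^{-V^2/2}]=\beta^{-1/2}$. Using \eqref{E:transS}, \eqref{E:laplace} and $\Lambda(s)=K(\tau)$, we obtain
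\[
 \Pr[W>x]\sim\frac{e^{s+sz-R(z)-\theta y}}{\sqrt\beta\,\theta K'(\theta)}\sim\frac{e^{K(\tau)-\tau x}}{\sqrt{2\pi\beta}\,d\,\theta K'(\theta)}.
\]
By \eqref{E:var}, the denominator is asymptotic to $\tau\sqrt{2\pi K''(\tau)}$.
\end{proof}

\section{Discussion}\label{S:disc}

The three proofs also show how a large value of $W$ arises. Given $\xi>N$, the law of $N$ has density proportional to $\Fbar(N)$, and in each case we found that $N/z\to1$ in probability under this law. Since $zq(z)\to\infty$, the excess $\xi-N$ is of smaller order than $z$. Hence $Z_1/z\to1$ in probability, given $W>x$.

Under (H), $z\sim mx$, so the first generation accounts for the whole deviation to first order. This remains true when \eqref{E:first} fails: the later generations then supply a vanishing fraction of the deviation, which is still enough to change the probability. Under (E), $z\sim mx/\mu_\gamma$, so the first generation supplies a fixed fraction. Under (S), $z=o(x)$.

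All three formulas involve the law of $W$ through $K$. In the light-tailed cases $K$ is determined by \eqref{E:poincare}. Under (H), if $q(x)=O(x^{-\delta})$ for some $\delta>0$, then Taylor's formula shows that only finitely many cumulants of $W$ matter, and these are explicit. For nearly exponential tails such as $\exp(-x/\log x)$, the formula is exact but retains the truncated transform.

Our results do not cover irregular offspring tails, nor Weibull shapes $\beta\ge2$. The proof of Theorem~\ref{T:S} uses $\beta<2$ twice: to make the width $d$ tend to infinity, so that sums become integrals, and to make the error in Lemma~\ref{L:fourier} vanish. We leave the case $\beta\ge2$ open.

\section{Applications}\label{S:appl}

\paragraph{Weibull offspring.}
Let $\Fbar(k)\sim\exp(-k^\beta)$ with $0<\beta<1$, and put $u=y^{\beta-1}$. The equations \eqref{E:saddle} reduce to
\begin{equation}\label{E:W1}
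 K(\theta)K'(\theta)^{\beta-1}=\beta u,
\end{equation}
and the exponent in Theorem~\ref{T:H} equals $-y\Psi$, where
\begin{equation}\label{E:W2}
 \Psi=\theta+\frac{1-\beta}{\beta}\,\frac{K(\theta)}{K'(\theta)}.
\end{equation}
Replace $K$ by the formal series $\theta+\sigma^2\theta^2/2+\kappa_3\theta^3/6+\cdots$ of the cumulants of $W$. Then \eqref{E:W1} and \eqref{E:W2} define a formal power series $\Psi=\sum_{j\ge1}a_ju^j$.

By Lemmas~\ref{L:mom} and~\ref{L:apriori}, each derivative of the truncated $K$ is bounded on $[0,\theta]$, and truncation changes each cumulant by $O(y^{-2})$. So the true value of $\Psi$ is $\sum_{j\le p}a_ju^j+O(u^{p+1})+O(y^{-2})$ for every $p$. Consequently,
\[
 \Pr[W>x]\sim\exp\Bigl(-\sum_{1\le j\le1/(1-\beta)}a_j\,(mx)^{1-j(1-\beta)}\Bigr).
\]
The first coefficients are
\[
 a_1=1,\qquad a_2=-\frac{\beta^2\sigma^2}{2},\qquad a_3=\frac{\beta^3(3\beta\sigma^4-\kappa_3)}{6},
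\]
where $\kappa_3=\{\E[(\xi-m)^3]+3\sigma^2\mathrm{Var}[\xi]\}/(m^3-m)$. At the boundary $\beta=1/2$ we find
\[
 \Pr[W>x]\sim e^{\sigma^2/8}\,\Fbar(mx).
\]
For $1/2<\beta<2/3$, the right-hand side of \eqref{E:WDK} without the $o(1)$ is the exact asymptotic form. A new term enters at each of the points $\beta=2/3,3/4,\ldots$ The case $\beta=1$ falls under Theorem~\ref{T:E}, and the case $1<\beta<2$ under Theorem~\ref{T:S}.

\paragraph{Negative binomial offspring.}
Let $\E[v^\xi]=\{(1-p)/(1-pv)\}^a$, with $a>0$, $0<p<1$ and $m=ap/(1-p)>1$. Then $\Fbar(k)\sim(1-p)^{a-1}k^{a-1}p^{k+1}/\Gamma(a)$ and $e^\gamma=1/p$. Theorem~\ref{T:E} gives
\[
 \Pr[W>x]\sim\frac{(1-p)^a}{\Gamma(a)\,\theta_\gamma\mu_\gamma}\Bigl(\frac{mx}{\mu_\gamma}\Bigr)^{a-1}e^{-\theta_\gamma mx}.
\]
The tail of $W$ thus inherits the power $a-1$ from the offspring law, while its exponential rate is $m\theta_\gamma$.

\paragraph{Poisson offspring.}
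Let $\xi$ be Poisson with mean $m>1$. This process describes the neighbourhood of a vertex in a sparse supercritical Erd\H os--R\'enyi graph. Theorem~\ref{T:S} gives the exact tail of $W$, with $K$ determined by
\[
 K(m\theta)=m(e^{K(\theta)}-1),\qquad K(0)=0,\qquad K'(0)=1.
\]
Its order of magnitude is easy to read off. Since $L$ is slowly varying, $K(\tau)=o(\tau x)$, and so $-\log\Pr[W>x]\sim\tau x$. For large $u$ we have $e^u\le\Lambda(u)\le e^{2u}/2$. Let $\log^*x$ be the number of times the logarithm must be applied to bring $x$ below one. Iterating these bounds gives $\log^*K(\tau)=\log_m\tau+O(1)$, and $\log K(\tau)\sim\log x$ by \eqref{E:growth}. Hence
\[
 -\log\Pr[W>x]=x\,m^{\log^*x+O(1)}.
\]
The tail of $W$ is therefore lighter than any exponential, but only by a factor in the exponent that grows more slowly than every iterated logarithm.

\end{document}
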